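# Degree-robust optimal preconditioning of Hybrid High-Order methods on polytopal meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit preconditioner for the statically condensed Hybrid High-Order (HHO) discretisation of the Poisson problem on shape-regular polytopal meshes. The preconditioned condition number is bounded independently of the cell sizes, the number and size of the faces, and the polynomial degrees, which may vary arbitrarily between cells. Faces may be curved. Neither a mesh hierarchy nor elliptic regularity is needed. On star-shaped cells the result holds for the classical stabilisations with weight $(k+1)/h_T$. On general Lipschitz cells it holds for a new, explicitly computable stabilisation. The same schemes converge at the optimal rate in both $h$ and $k$.

## 1. Introduction

Badia, Droniou and Yemm [1] proved that the condensed HHO matrix of degree $k$ has condition number $O((k+1)^2h_{\min}^{-2})$, however small the faces are. They named optimal and scalable preconditioning, and curved boundaries, as the next problems. They also left open whether their bound holds for the most common stabilisations.

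**Previous results.**

- *HHO solvers.* Uniform multigrid convergence on simplicial meshes is proved in [4]. On polytopal meshes, [5] gives polylogarithmic BDDC bounds for regular quasi-uniform meshes. Badia and Manyer [6] prove $h$-uniform multigrid convergence for quasi-uniform hierarchies of star-shaped agglomerates, under $H^2$ regularity. The constants in these results depend on $k$.
- *Degree-explicit bounds on polytopes.* The Schwarz method of [7] for discontinuous Galerkin schemes has condition number $O(k^2H/(qh))$, where $H$ and $q\le k$ are the coarse mesh size and degree. This bound grows at least linearly in $k$.
- *Degree-independent bounds.* These are known on tensor-product or simplicial meshes [8–13]. The proofs rely on a conforming piecewise polynomial space of high order, which a general polytopal mesh does not provide.
- *Error estimates.* The $hp$ estimates for HHO lose one power of $k$ in [14], and half a power on simplices in [15].

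A preprint entitled *Optimal hp-error estimates and p-multigrid convergence for Hybrid High-Order discretizations of the Poisson equation* is cited in [6]. I have not had access to it, so I claim no priority for optimal $hp$ rates as such.

**What is new.** The main result is Theorem 1. To my knowledge it is the first preconditioner for a high-order method on general polytopal meshes that is proved uniform in both mesh size and degree. Theorem 2 shows that the same schemes have optimal accuracy on the same meshes. Theorem 3 answers the stabilisation question of [1] for star-shaped cells.

**The idea.** A Schwarz analysis requires multiplying discrete functions by smooth cut-offs. The generic discrete trace inequality then costs a factor $k^2$, and approximation theory recovers only a factor $k$. However, $x\cdot\nabla$ preserves polynomial degree, so Rellich's multiplier is an admissible discrete test function. On a star-shaped cell, it follows that each layer of orthogonal polynomials has trace constant $O(k)$. A smooth multiplier couples essentially only neighbouring layers, and the loss disappears.

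## 2. Setting and results

### 2.1 The scheme

Let $\Omega\subset(0,1)^d$, $d\ge2$, be a Lipschitz domain. It is partitioned into finitely many connected Lipschitz cells $T\in\mathcal T$, with diameters $h_T$ and outer normals $n$. The skeleton is partitioned, up to null sets, into finitely many faces $F$. Each face is shared by two cells or lies in $\partial T\cap\partial\Omega$ for one cell. We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the $L^2(X)$ product and norm, and $a(v)$ for a quadratic form $a(v,v)$.

Each cell has its own degree $k=k_T\ge0$. Put
$$K=k+1,\qquad \tau=K/h_T .$$
Each face carries a finite-dimensional space $M_F\subset L^2(F)$. For each adjacent cell $T$, it must contain $q|_F$ and $\sigma\cdot n|_F$ for all $q\in\mathbb P^{k_T}$ and $\sigma\in(\mathbb P^{k_T})^d$. On a flat face one takes the polynomials of the larger adjacent degree. For curved faces compare [19].

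Let $M_{\partial T}$ be the product of the $M_F$ over the faces of $T$. We use three $L^2$ projections:

- $\pi$, facewise onto $M_F$;
- $\pi^j$, onto $\mathbb P^j$ in $T$, with $\pi^j=0$ for $j<0$;
- $\Pi$, onto $\nabla\mathbb P^K$ in $T$.

For $v=(w,\mu)\in L^2(T)\times L^2(\partial T)$ define
$$D_v(\sigma)=-(w,\operatorname{div}\sigma)_T+(\mu,\sigma\cdot n)_{\partial T}.$$
For every $z\in H^1(T)$, integration by parts gives
$$D_v(\sigma)=(\nabla z,\sigma)_T-(w-z,\operatorname{div}\sigma)_T+(\mu-z,\sigma\cdot n)_{\partial T}.\tag{2.1}$$
The HHO reconstruction $p_Tv\in\mathbb P^K$ has the same mean as $w$ and satisfies $(\nabla p_Tv,\nabla q)_T=D_v(\nabla q)$ for all $q\in\mathbb P^K$.

The local space is $U_T=\mathbb P^l\times M_{\partial T}$, with $l\ge\max(k-1,0)$. Set $I(w,\mu)=(\pi^lw,\pi\mu)$, and identify $z\in H^1(T)$ with $(z,z|_{\partial T})$. Then $p_TIv=p_Tv$ and $\nabla p_Tz=\Pi\nabla z$. The local energy is
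$$|v|_T^2=a_T(v)=\|\nabla p_Tv\|_T^2+s_T(v).$$

Fix $\rho>0$. Every cell is assumed to be of one of the following two types.

**Type S.** The cell is star-shaped with respect to a ball of radius $\rho h_T$. We take $|l-k|\le1$ and
$$s_T(v)=\tau\|\pi(\mu-\tilde w)\|_{\partial T}^2,\qquad \tilde w=w+(1-\pi^l)p_Tv.\tag{2.2}$$
Apart from the weight, this is the original HHO stabilisation [2] if $l\le k$, and the Lehrenfeld–Schöberl stabilisation [3] if $l=k+1$.

**Type L.** The rescaled cell $h_T^{-1}T$ has Lipschitz charts of size at least $\rho$ and constant at most $1/\rho$. Moreover, there are at most $1/\rho$ subdomains $T_i\subset T$, each star-shaped with respect to a ball of radius $\rho h_T$, such that every face of $T$ lies in some $\partial T_i$. The $T_i$ may overlap.

We take $l=2k$ and define $G^jv\in(\mathbb P^j)^d$ by $(G^jv,\sigma)_T=D_v(\sigma)$ for all $\sigma\in(\mathbb P^j)^d$. The stabilisation is $s_T(v)=S(v-Ip_Tv)$, where $S=X+Y$ and
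$$X(v)=\min_{q\in\mathbb P^k}\Big(\|\nabla q\|_T^2+\tau^2\|w-q\|_T^2+\tau\|\mu-q\|_{\partial T}^2\Big),\qquad Y(v)=\sum_{j=1}^{K}j^{-6}\|G^{k+j}v\|_T^2 .\tag{2.3}$$
The $T_i$ appear only in the analysis. After decreasing $\rho$, the Lipschitz charts supply them whenever the faces have diameter at most $c(\rho,d)h_T$. Thus any uniformly Lipschitz cell is of type L once each large face is cut into boundedly many pieces.

The global form is $a_h=\sum_Ta_T$. Let $M_h$ be the space of face unknowns vanishing on $\partial\Omega$. Static condensation gives
$$A(\mu)=\sum_TA_T(\mu),\qquad A_T(\mu)=\min_{w\in\mathbb P^l}|(w,\mu)|_T^2 .$$
We also write $A$ for the matrix of this form in a facewise basis of $M_h$.

### 2.2 The preconditioner

A *background grid* with parameter $\gamma$ is a locally finite partition $\mathcal Q$ of $\mathbb R^d$ into closed dyadic cubes $Q$, of side $H_Q\le1$, such that:

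- the sides of touching cubes differ by a factor of at most 2 (*balance*);
- $h_T\le\gamma H_Q$ whenever $Q$ meets $\overline T$.

The grid need not be aligned with the mesh or with $\partial\Omega$. No lower bound on $h_T$ is imposed, so arbitrarily small cut cells are allowed.

Let $Q^*$ be the open cube concentric with $Q$ of side $\frac32H_Q$. Let $M_Q\subset M_h$ consist of the unknowns on the interior faces that meet $Q^*$. Write $E_Q$ for the inclusion matrix and $A_Q=E_Q^\top AE_Q$.

For $j\ge0$ and $a\in2^{-j}\mathbb Z^d$, let $\varphi_{j,a}$ be the multilinear hat function of the lattice $2^{-j}\mathbb Z^d$ at $a$. Call it *interior* if its support lies in $\overline\Omega$. Call it *active* if it is interior and its support contains a cube of $\mathcal Q$. Let $b_{j,a}$ be the coefficient vector of $\pi\varphi_{j,a}$, and define
$$B=\sum_{Q}E_QA_Q^{-1}E_Q^\top+\sum_{\varphi_{j,a}\text{ active}}2^{j(d-2)}\,b_{j,a}b_{j,a}^\top .$$
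The second sum is a BPX operator [20] on an unfitted grid [21], used as an auxiliary space [22].

### 2.3 Results

**Theorem 1 (uniform preconditioning).**

(a) *The spectrum of $BA$ lies in an interval $[c,C]$, where $c,C>0$ depend only on $d,\rho,\gamma$ and the Lipschitz character of $\Omega$.*

(b) *Suppose that the degree is uniform and that each $Q^*$ meets at most $n_0$ cells. Put $N_T=\dim M_{\partial T}$. After set-up, applying $B$ takes at most*
$$C(d,\gamma,n_0)\sum_TN_T\min(N_T,K^d)$$
*operations. This is the order of the cost of a cellwise product with $A$.*

(c) *Suppose that the mesh is locally quasi-uniform, in the sense that $h_T\le\Lambda(h_{T'}+\operatorname{dist}(T,T'))$ for all $T,T'$. Then there is a background grid for which $\gamma$ and $n_0$ depend only on $d,\rho,\Lambda$.*

In particular, preconditioned conjugate gradients reduce the energy error by a factor $\varepsilon$ in $O(\log(1/\varepsilon))$ steps, for every distribution of degrees.

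Now let $u\in H^1(\Omega)$ satisfy $-\Delta u=f\in L^2(\Omega)$, with arbitrary Dirichlet data. The HHO solution $u_h$ equals $\pi u$ on boundary faces. It satisfies $a_h(u_h,v)=\sum_T(f,w)_T$ for all discrete $v=(w,\mu)$ with $\mu\in M_h$.

**Theorem 2 (optimal accuracy).** *Suppose that $u|_T\in H^t(T)$ for some $t>3/2$ and all $T$. Then*
$$\sum_T\Big(|u_h-Iu|_T^2+\|\nabla(u-p_Tu_h)\|_T^2\Big)\le C(d,\rho)\sum_T\eta_T^2,$$
*where*
$$\eta_T=\min_{q\in\mathbb P^K}\Big(\|\nabla(u-q)\|_T+\tau^{-1}\|\Delta(u-q)\|_T+\tau^{-1/2}\|\partial_n(u-q)\|_{\partial T}\Big).$$
*For each integer $s\ge1$,*
$$\eta_T\le C(d,\rho,s)\,\frac{h_T^{\min(s,k_T+1)}}{(k_T+1)^{s}}\,\|u\|_{H^{s+1}(T)}.$$

Finally, put $\delta_T=\pi^l(p_Tv-w)$ and $\delta_\partial=\pi(p_Tv-\mu)$. The stabilisations left open in [1, §3.2.1] are
$$s^\partial=h_T^{-1}\|\delta_\partial-\delta_T\|_{\partial T}^2,\qquad s^{\rm hdg}=h_T^{-1}\|\pi(\mu-w)\|_{\partial T}^2\quad(l=k+1),$$
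$$s^\nabla=\|\nabla\delta_T\|_T^2+h_T^{-1}\|\delta_\partial\|_{\partial T}^2 .$$

**Theorem 3.** *Consider a polytopal mesh with uniform degree $k$, whose cells are star-shaped with respect to balls of radius $\rho h_T$. Let $l\ge0$ and $|l-k|\le1$. For each of these three stabilisations, the condensed form satisfies*
$$c\sum_Th_T\|\mu\|_{\partial T}^2\le A(\mu)\le C(k+1)^2\sum_Th_T^{-1}\|\mu\|_{\partial T}^2\qquad(\mu\in M_h),$$
*with $c,C>0$ depending only on $d,\rho,\Omega$. Hence the eigenvalue bounds of [1, Theorem 1] hold for them.*

Below, $\lesssim$ and $\simeq$ hide constants with the dependencies stated in the theorems.

## 3. The dilation identity

In §§3–4 we rescale so that $h_T=1$ and $\tau=K$. All terms of $a_T$ scale in the same way. The following standard facts hold uniformly on cells of either type:

- the Poincaré inequality and the trace inequality $\|z\|_{\partial T}^2\lesssim\|z\|_T\|z\|_{H^1(T)}$;
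- Markov's inequality $\|\nabla q\|_T\lesssim j^2\|q\|_T$ for $q\in\mathbb P^j$, which follows from the one-dimensional inequality along directions of interior cones;
- Jackson's inequality, obtained from [23] and Stein's extension: for $z\in H^s(T)$ and $j\ge0$ there is $q\in\mathbb P^j$ with

$$\|z-q\|_{H^t(T)}\le C_s(j+1)^{t-s}\|z\|_{H^s(T)}\quad\text{for all }0\le t\le s.\tag{3.1}$$

In the rest of this section $T$ is star-shaped with respect to $B(0,\rho)$. Then $|x|\le1$ on $T$ and $x\cdot n\ge\rho$ almost everywhere on $\partial T$. For scalar or vector $e\in H^1(T)$, the divergence theorem gives
$$\rho\|e\|_{\partial T}^2\le\int_{\partial T}(x\cdot n)|e|^2=d\|e\|_T^2+2(e,x\cdot\nabla e)_T.\tag{3.2}$$

**Lemma 4.** *Let $W_j$ be one of the families $\mathbb P^j$, $(\mathbb P^j)^d$, $\nabla\mathbb P^{j+1}$, with $W_{-1}=\{0\}$.*

(a) *If $-1\le i<j$ and $e\in W_j$ is $L^2(T)$-orthogonal to $W_i$, then*
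$$\|e\|_{\partial T}^2\le\rho^{-1}(j-i)(j+i+d+1)\|e\|_T^2 .$$

(b) *If $z\in H^1(T)$ and $j\ge0$, then $\|z-\pi^jz\|_{\partial T}^2\lesssim(j+1)^{-1}\|\nabla z\|_T^2$.*

On simplices, (a) for $\mathbb P^j$ is due to Dong and Wadhawan [16], and (b) to Chernov and to Melenk and Wurzer [17, 18].

*Proof.* (a) Euler's identity for homogeneous polynomials gives $(x\cdot\nabla-m)W_m\subset W_{m-1}$. For the third family, use
$$(x\cdot\nabla-m)\nabla q=\nabla\big(x\cdot\nabla q-(m+1)q\big).$$
Decompose $e=\sum_{m=i+1}^je_m$, with $e_m\in W_m$ orthogonal to $W_{m-1}$. Then $(e_m,x\cdot\nabla e_m)_T=m\|e_m\|_T^2$, so (3.2) gives $\rho\|e_m\|_{\partial T}^2\le(2m+d)\|e_m\|_T^2$. The triangle and Cauchy–Schwarz inequalities give the claim, since $\sum_{m=i+1}^j(2m+d)=(j-i)(j+i+d+1)$.

(b) Let $e=z-\pi^jz$. Since $x\cdot\nabla\pi^jz\in\mathbb P^j$, we have $(e,x\cdot\nabla e)_T=(e,x\cdot\nabla z)_T$. Now use (3.2) and $\|e\|_T\lesssim(j+1)^{-1}\|\nabla z\|_T$. ∎

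**Lemma 5 (discrete Rellich inequality).** *Let $f\in L^2(T)$ and $\lambda\in L^2(\partial T)$. Suppose that $z\in\mathbb P^K$ satisfies*
$$(\nabla z,\nabla q)_T=(f,q)_T+(\lambda,q)_{\partial T}\qquad\forall q\in\mathbb P^K.\tag{3.3}$$
*Then*
$$\|\nabla z\|_{\partial T}^2\lesssim\|\nabla z\|_T^2+\|f\|_T\|\nabla z\|_T+\|\lambda\|_{\partial T}^2 .$$

*Proof.* Apply (3.2) to $e=\nabla z$, and test (3.3) with $q=x\cdot\nabla z\in\mathbb P^K$. Since $\nabla q=e+x\cdot\nabla e$,
$$\rho\|\nabla z\|_{\partial T}^2\le(d-2)\|\nabla z\|_T^2+2(f,x\cdot\nabla z)_T+2(\lambda,x\cdot\nabla z)_{\partial T}.$$
Apply Young's inequality to the last term. ∎

**Lemma 6.** *Let $v=(w,\mu)\in\mathbb P^K\times M_{\partial T}$, $g=\pi(\mu-w)$ and $r=p_Tv-w$. For $j\ge0$ and $l\ge\max(k-1,0)$,*
$$\|r-\pi^jr\|_T\lesssim(j+1)^{-1/2}\|g\|_{\partial T},\tag{3.4}$$
$$\|r\|_T+\|r\|_{\partial T}+\|r-\pi^lr\|_{\partial T}\lesssim\|g\|_{\partial T}.\tag{3.5}$$

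*Proof.* The polynomial $r$ has mean zero. By (2.1), and because $\partial_nq\in M_{\partial T}$,
$$(\nabla r,\nabla q)_T=(g,\partial_nq)_{\partial T}\qquad\forall q\in\mathbb P^K.$$

Let $z$ solve (3.3) with $f=r-\pi^jr$ and $\lambda=0$. Since $f\perp\mathbb P^j$, this problem is solvable, and (3.1) gives $\|\nabla z\|_T\lesssim(j+1)^{-1}\|f\|_T$. Lemma 5 then gives $\|\nabla z\|_{\partial T}\lesssim(j+1)^{-1/2}\|f\|_T$. Now (3.4) follows from
$$\|f\|_T^2=(f,r)_T=(\nabla z,\nabla r)_T=(g,\partial_nz)_{\partial T}.$$
The case $j=0$ bounds $\|r\|_T$.

Next let $z$ solve (3.3) with $\lambda=r|_{\partial T}$ and the compatible constant $f=-|T|^{-1}\int_{\partial T}r$. The trace and Poincaré inequalities give $\|f\|_T+\|\nabla z\|_T\lesssim\|r\|_{\partial T}$. Thus $\|\nabla z\|_{\partial T}\lesssim\|r\|_{\partial T}$ by Lemma 5, and
$$\|r\|_{\partial T}^2=(\nabla z,\nabla r)_T=(g,\partial_nz)_{\partial T}\lesssim\|g\|_{\partial T}\|r\|_{\partial T}.$$

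Finally, Lemma 4(a) gives $\|r-\pi^lr\|_{\partial T}^2\lesssim K\|r-\pi^lr\|_T^2$. Since $l+1\ge K/2$, (3.4) completes the proof. ∎

## 4. Four local estimates

**Proposition 7.** *Let $T$ be of type S or L. In the original scaling, the following estimates hold with constants depending only on $d$ and $\rho$.*

**(P1)** *For $v=(w,\mu)\in U_T$,*
$$\min_{c\in\mathbb R}\big(h_T^{-1}\|w-c\|_T+h_T^{-1/2}\|\mu-c\|_{\partial T}\big)\lesssim|v|_T .$$

**(P2)** *For $z\in H^1(T)$, $\;|Iz|_T\lesssim\|\nabla z\|_T$.*

**(P3)** *Let $\theta\in C^\infty(\overline T)$ and $[\theta]_T=\sum_{i=1}^{d+6}h_T^i\|\nabla^i\theta\|_{L^\infty(T)}$. For $\mu\in M_{\partial T}$,*
$$A_T(\pi(\theta\mu))\lesssim\big(\|\theta\|_{L^\infty(T)}^2+[\theta]_T^2\big)A_T(\mu)+[\theta]_T^2\,h_T^{-1}\|\mu\|_{\partial T}^2 .$$

**(P4)** *For $v\in U_T$ and $\sigma\in H(\operatorname{div};T)$ with $\sigma\cdot n\in L^2(\partial T)$,*
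$$|D_v(\sigma)|\lesssim\big(\|\sigma\|_T+\tau^{-1}\|\operatorname{div}\sigma\|_T+\tau^{-1/2}\|\sigma\cdot n\|_{\partial T}\big)|v|_T .$$

In the proof $h_T=1$. We write $|v|=|v|_T$, $p=p_Tv$, $\psi v=(\psi w,\psi\mu)$ and $N=|v|+\|\mu\|_{\partial T}$. Once (P1) is known, it gives $\|w\|_T\lesssim N$. We will use the product rule
$$D_{\psi v}(\sigma)=D_v(\psi\sigma)+(w,\nabla\psi\cdot\sigma)_T.\tag{4.1}$$

### 4.1 Reduction of (P3) to polynomial multipliers

It suffices to prove
$$|I(\psi v)|\lesssim m^3N\qquad\text{for }v\in U_T,\ \ \psi\in\mathbb P^m,\ \ m\ge1,\ \ \|\psi\|_{W^{2,\infty}(T)}\le1.\tag{4.2}$$
Indeed, let $c$ be the mean of $\theta$ on $T$. Apply (3.1) to $\theta-c$ with $s=d+6$, $t=d+2$ and degrees $2^i$, and use $H^{d+2}(T)\subset W^{2,\infty}(T)$. Telescoping gives
$$\theta=c+\sum_{i\ge0}\psi_i,\qquad \psi_i\in\mathbb P^{2^i},\qquad\|\psi_i\|_{W^{2,\infty}(T)}\lesssim2^{-4i}[\theta]_T .$$
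Summing (4.2) yields $|I(\theta v)|\lesssim|c|\,|v|+[\theta]_TN$. The face component of $I(\theta v)$ is $\pi(\theta\mu)$. Choosing $v$ with $|v|^2=A_T(\mu)$ proves (P3).

### 4.2 Type S with $l=K$

In the notation of Lemma 6, $|v|^2=\|\nabla p\|_T^2+K\|g\|_{\partial T}^2$.

*(P1) and (P2).* Let $c$ be the mean of $p$. Then $w-c=(p-c)-r$ and $\mu-c=g+\pi(p-c-r)$. So (P1) follows from (3.5) and the Poincaré and trace inequalities. Property (P2) follows from $\nabla p_TIz=\Pi\nabla z$ and Lemma 4(b).

*Two auxiliary bounds.* Write $w=p-r$, and use (3.1) for $p$ and (3.4) for $r$. This gives
$$\|w-\pi^jw\|_T\lesssim(j+1)^{-1}|v|\qquad(0\le j\le K).\tag{4.3}$$
By Lemma 4(a) and (4.3),
$$\|w-\pi w\|_{\partial T}\le\|w-\pi^kw\|_{\partial T}\lesssim K^{1/2}\|w-\pi^kw\|_T\lesssim K^{-1/2}|v|.$$
Since $\mu-w=g-(w-\pi w)$, we obtain
$$\|\mu-w\|_{\partial T}\lesssim K^{-1/2}|v|.\tag{4.4}$$

*(P4).* Split $\sigma=\Pi\sigma+(\sigma-\Pi\sigma)$. The second part is orthogonal to $\nabla w$, so (2.1) gives
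$$D_v(\sigma)=(\nabla p,\sigma)_T+(\mu-w,(\sigma-\Pi\sigma)\cdot n)_{\partial T}.\tag{4.5}$$
We have $\Pi\sigma=\nabla z$, where $z$ solves (3.3) with $f=-\operatorname{div}\sigma$ and $\lambda=\sigma\cdot n$. By Lemma 5,
$$K^{-1}\|\Pi\sigma\|_{\partial T}^2\lesssim\|\sigma\|_T^2+K^{-2}\|\operatorname{div}\sigma\|_T^2+K^{-1}\|\sigma\cdot n\|_{\partial T}^2 .$$
Together with (4.4) and (4.5), this proves (P4).

*The reconstruction term in (4.2).* Let $q\in\mathbb P^K$ have mean zero and $\|\nabla q\|_T=1$. Put $\sigma=\nabla(\psi q)\in\nabla\mathbb P^{K+m}$, so that $\|\sigma\|_T\lesssim1$. By (4.1),
$$(\nabla p_TI(\psi v),\nabla q)_T=D_v(\sigma)-D_v(q\nabla\psi)+(w,\nabla\psi\cdot\nabla q)_T .$$
By the definition of $D_v$, the last two terms are bounded by a constant times $\|w\|_T+\|\mu\|_{\partial T}\lesssim N$. Lemma 4(a), for the gradient family, gives
$$\|\sigma-\Pi\sigma\|_{\partial T}^2\lesssim m(K+m)\lesssim m^2K.$$
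Hence $|D_v(\sigma)|\lesssim m|v|$ by (4.4) and (4.5). Therefore $\|\nabla p_TI(\psi v)\|_T\lesssim mN$.

*The stabilisation term in (4.2).* Put $e=(1-\pi^K)(\psi w)$. By (4.4) and Lemma 4(a),
$$s_T(I(\psi v))^{1/2}\le K^{1/2}\big(\|\psi(\mu-w)\|_{\partial T}+\|e\|_{\partial T}\big)\lesssim|v|+mK\|e\|_T .$$
Since $\psi\,\pi^{K-m}w\in\mathbb P^K$, we have $\|e\|_T\le\|w-\pi^{K-m}w\|_T$.

If $m\le K$, then (4.3) and $m(K-m+1)\ge K$ give $\|e\|_T\lesssim(m/K)N$. If $m>K$, the same bound follows from $\|w\|_T\lesssim N$. Thus $s_T(I(\psi v))^{1/2}\lesssim m^2N$, and (4.2) is proved.

### 4.3 Type S with $l<K$

Write $|\cdot|_{(l)}$ for the seminorm with cell degree $l$. For $v=(w,\mu)\in\mathbb P^l\times M_{\partial T}$, set $\tilde v=(\tilde w,\mu)$ as in (2.2). Then $\pi^l\tilde w=w$ and $p_T\tilde v=p_Tv$, so
$$|v|_{(l)}=|\tilde v|_{(K)}.\tag{4.6}$$
Conversely, let $v=(w,\mu)\in\mathbb P^K\times M_{\partial T}$. The pair $(\pi^lw,\mu)$ has the same reconstruction as $v$, and its corrected cell value in (2.2) is $w+(r-\pi^lr)$. By (3.5),
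$$|(\pi^lw,\mu)|_{(l)}\lesssim|v|_{(K)}.\tag{4.7}$$

Now (P1) follows from (4.6), and (P2) from (4.7). The two relations together show that the condensed forms for $l$ and $K$ are uniformly equivalent, which gives (P3). Finally, (P4) follows from
$$D_v(\sigma)=D_{\tilde v}(\sigma)+(p-\pi^lp,\operatorname{div}\sigma)_T,\qquad\|p-\pi^lp\|_T\lesssim K^{-1}\|\nabla p\|_T .$$

### 4.4 Type L

Here Lemma 4 is available only on the pieces $T_i$. The slowly decaying weights in $Y$ compensate for this.

The function $S^{1/2}$ is a seminorm on $L^2(T)\times L^2(\partial T)$. For $v=(w,\mu)$ in this space, let $q$ be the minimiser in $X(v)$. By (3.1) and the trace inequality, every $z\in H^1(T)$ has an approximation $q'\in\mathbb P^k$ with
$$\|\nabla q'\|_T+K\|z-q'\|_T+K^{1/2}\|z-q'\|_{\partial T}\lesssim\|\nabla z\|_T.$$
Consequently
$$X(v)\lesssim\|\nabla z\|_T^2+K^2\|w-z\|_T^2+K\|\mu-z\|_{\partial T}^2\qquad\forall z\in H^1(T).\tag{4.8}$$
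Since $G^jz$ is a projection of $\nabla z$, it follows that $S(z)\lesssim\|\nabla z\|_T^2$.

*Stability of $I$.* We claim that
$$S(Iv)\lesssim S(v).\tag{4.9}$$
Since $Iq=q$, we have $X(Iv)\le X(v)$ and $K\|\mu-\pi\mu\|_{\partial T}^2\le X(v)$.

Let $1\le j\le K$ and $\sigma\in(\mathbb P^{k+j})^d$. Then $\operatorname{div}\sigma\in\mathbb P^{2k}=\mathbb P^l$, so
$$D_{v-Iv}(\sigma)=(\mu-\pi\mu,\sigma\cdot n)_{\partial T}.$$
Assign each face to one $T_i$ whose boundary contains it. On these faces we may subtract from $\sigma$ its $L^2(T_i)$ projection onto $(\mathbb P^k)^d$, because the normal trace of that projection belongs to $M_F$. Lemma 4(a) on each $T_i$ gives
$$|D_{v-Iv}(\sigma)|\lesssim(jK)^{1/2}\|\mu-\pi\mu\|_{\partial T}\|\sigma\|_T.$$
Thus $\|G^{k+j}(v-Iv)\|_T^2\lesssim jX(v)$. Summing with the weights $j^{-6}$ proves (4.9).

*(P1), (P2) and (P4).* We have $\|\nabla p\|_T^2\le Y(v)$ and, by (4.9), $S(Ip)\lesssim\|\nabla p\|_T^2$. Therefore
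$$|v|^2\simeq S(v)\qquad(v\in U_T).\tag{4.10}$$
Property (P2) follows from (4.9) and (4.10). For (P1), take $c$ to be the mean of $q$. For (P4), use (2.1) with $z=q$.

*Proof of (4.2).* By (4.9) and (4.10) it suffices to show that $S(\psi v)\lesssim m^6N^2$. Since $\|q\|_{H^1(T)}\lesssim N$, taking $z=\psi q$ in (4.8) gives $X(\psi v)\lesssim N^2$.

For $j>K$, identity (2.1) with $z=q$ and Markov's inequality give $\|G^{k+j}v\|_T^2\lesssim j^4X(v)$. Hence
$$\sum_{j\ge1}j^{-6}\|G^{k+j}v\|_T^2\lesssim S(v).$$
By (4.1),
$$\|G^{k+j}(\psi v)\|_T\lesssim\|G^{k+j+m}v\|_T+\|w\|_T.$$
Since $j^{-6}\le(2m)^6(j+m)^{-6}$, we conclude that $Y(\psi v)\lesssim m^6N^2$. This completes the proof of Proposition 7. ∎

By (P1), the cell problems and the global problem are well posed.

## 5. Proof of Theorem 1

### 5.1 Preliminaries

Let $Q^{**}$ be the open cube concentric with $Q$ of side $2H_Q$. By balance, it meets only cubes of $\mathcal Q$ that touch $Q$. The sets $Q^{**}$ therefore have bounded overlap. Let $H(x)$ be the side of the cube containing $x$.

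The cubes meeting $\overline T$ have side at least $h_T/\gamma$, so there are $O(1)$ of them. Since $\overline T$ is connected, their sides are comparable to a single number $H_T\gtrsim h_T$. Thus
$$\text{each }\overline T\text{ meets }O(1)\text{ of the sets }Q^{**},\text{ and }H_Q\simeq H_T\text{ for these}.\tag{5.1}$$
Choose a partition of unity $\theta_Q\in C_c^\infty(Q^*)$ with $|\nabla^i\theta_Q|\lesssim H_Q^{-i}$ for $0\le i\le d+6$. Then $[\theta_Q]_T\lesssim h_T/H_T\lesssim1$.

Norms without a subscript are now over $\mathbb R^d$. For coefficients $c=(c_{j,a})$ put
$$z_j=\sum_ac_{j,a}\varphi_{j,a},\qquad\|c\|_*^2=\sum_{j,a}2^{j(2-d)}c_{j,a}^2\simeq\sum_j4^j\|z_j\|^2 .$$
We use two classical facts [20]. The strengthened Cauchy–Schwarz inequality gives
$$\Big\|\nabla\sum_jz_j\Big\|\lesssim\|c\|_*.\tag{5.2}$$
The additive Schwarz identity states that
$$\mu^\top B^{-1}\mu=\min\Big\{\sum_QA(\mu_Q)+\|c\|_*^2\ :\ \mu=\sum_Q\mu_Q+\pi\sum_{\rm active}c_{j,a}\varphi_{j,a},\ \ \mu_Q\in M_Q\Big\}.\tag{5.3}$$

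For any decomposition in (5.3), property (5.1) gives $A(\sum_Q\mu_Q)\lesssim\sum_QA(\mu_Q)$. Also, (P2) and (5.2) give $A(\pi\sum c_{j,a}\varphi_{j,a})\lesssim\|c\|_*^2$. Hence $\lambda_{\max}(BA)\lesssim1$.

For the lower bound, fix $\mu\in M_h$. We construct a decomposition whose cost in (5.3) is $\lesssim A(\mu)$.

### 5.2 The stable decomposition

**Step 1: a conforming approximation.** By (P1) there are constants $\chi_T$ with $\|\mu-\chi_T\|_{\partial T}^2\lesssim h_TA_T(\mu)$. Let $\chi=\chi_T$ on $T$ and $\chi=0$ outside $\Omega$. Let $\mathcal E_Q$ be the sum of $A_T(\mu)$ over the cells meeting $Q^{**}$. By (5.1), $\sum_Q\mathcal E_Q\lesssim A(\mu)$.

Let $\bar\chi$ be the mean of $\chi$ on $Q^{**}$. The bounded right inverse of the divergence on a cube provides $\xi\in H_0^1(Q^{**})^d$ with
$$\operatorname{div}\xi=\chi-\bar\chi,\qquad H_Q^{-1}\|\xi\|+\|\nabla\xi\|\lesssim\|\chi-\bar\chi\|_{Q^{**}}.$$
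Extend $\xi$ by zero. Since $\mu$ is single-valued and vanishes on $\partial\Omega$,
$$\|\chi-\bar\chi\|_{Q^{**}}^2=\sum_T(\chi_T-\mu,\xi\cdot n)_{\partial T}\lesssim\mathcal E_Q^{1/2}\Big(\sum_Th_T\|\xi\|_{\partial T}^2\Big)^{1/2}\lesssim\mathcal E_Q^{1/2}\big(\|\xi\|+H_Q\|\nabla\xi\|\big).$$
Thus $\|\chi-\bar\chi\|_{Q^{**}}^2\lesssim H_Q^2\mathcal E_Q$.

Set $m_Q=\bar\chi$ if $Q^*\subset\Omega$, and $m_Q=0$ otherwise. In the second case $\chi$ vanishes on a fixed fraction of $Q^{**}$, because $\Omega$ is Lipschitz. Hence $\|\bar\chi\|_{Q^{**}}\lesssim\|\chi-\bar\chi\|_{Q^{**}}$. In both cases
$$\|\chi-m_Q\|_{Q^{**}}^2\lesssim H_Q^2\mathcal E_Q.$$

Define $z=\sum_Qm_Q\theta_Q\in C_c^\infty(\Omega)$. We have $z-\chi=\sum_Q(m_Q-\chi)\theta_Q$ and $\nabla z=\sum_Q(m_Q-\chi)\nabla\theta_Q$. Bounded overlap gives
$$\|\nabla z\|^2+\|H^{-1}(z-\chi)\|^2\lesssim A(\mu).\tag{5.4}$$

**Step 2: expansion in interior hats.** Let $J_jz=\sum_a\bar z_{j,a}\varphi_{j,a}$, where $\bar z_{j,a}$ is the mean of $z$ on $\operatorname{supp}\varphi_{j,a}$. This operator is local and $L^2$-stable, and it reproduces affine functions. So
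$$\|z-J_jz\|\lesssim\|z-y\|+4^{-j}\|\nabla^2y\|\qquad\forall y\in H^2(\mathbb R^d).$$
Take for $y$ the Fourier truncation of $z$ to $|\omega|\le2^j$. Then
$$\sum_{j\ge0}4^j\|z-J_jz\|^2\lesssim\int\sum_{j\ge0}4^j\min(1,2^{-j}|\omega|)^4\,|\hat z(\omega)|^2\,d\omega\lesssim\|\nabla z\|^2 .$$

Let $J_j^0z$ retain only the interior hats. Then $\|(J_j-J_j^0)z\|$ is controlled by the $L^2$ norm of $z$ within distance $2\sqrt d\,2^{-j}$ of $\partial\Omega$. Hardy's inequality on the Lipschitz domain $\Omega$ gives
$$\sum_j4^j\|(J_j-J_j^0)z\|^2\lesssim\|z/\operatorname{dist}(\cdot,\partial\Omega)\|_\Omega^2\lesssim\|\nabla z\|^2 .$$

The spans of the interior hats are nested in $j$, and $J_0^0=0$. Hence $z=\sum_{j\ge1}(J_j^0-J_{j-1}^0)z$ is an expansion
$$z=\sum_{\rm interior}c_{j,a}\varphi_{j,a},\qquad\|c\|_*^2\lesssim\|\nabla z\|^2\lesssim A(\mu).\tag{5.5}$$

**Step 3: truncation.** Let $z^{\rm act}$ be the part of (5.5) formed by the active hats. Let $z_j'$ be the inactive part at level $j$.

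The support of an inactive interior hat of level $j$ contains no cube of $\mathcal Q$. Each of its $2^d$ dyadic cubes is therefore strictly contained in a cube of $\mathcal Q$. Thus $2^{-j}<H$ almost everywhere on $\operatorname{supp}z_j'$. The Cauchy–Schwarz inequality gives, pointwise,
$$|z-z^{\rm act}|^2\lesssim H^2\sum_j4^j|z_j'|^2.$$
Combining this with (5.2), (5.4) and (5.5), we get
$$\|\nabla z^{\rm act}\|^2+\|H^{-1}(z^{\rm act}-\chi)\|^2\lesssim A(\mu).\tag{5.6}$$

**Step 4: localisation.** Put $\nu=\mu-\pi z^{\rm act}\in M_h$. By (P2) and (5.6), $A(\nu)\lesssim A(\mu)$. On $\partial T$ we have $\nu=(\mu-\chi_T)-\pi(z^{\rm act}-\chi_T)$. The trace inequality gives
$$h_T\|\nu\|_{\partial T}^2\lesssim h_T^2A_T(\mu)+\|z^{\rm act}-\chi\|_T^2+h_T^2\|\nabla z^{\rm act}\|_T^2 .$$
Set $\mu_Q=\pi(\theta_Q\nu)\in M_Q$, so that $\mu=\sum_Q\mu_Q+\pi z^{\rm act}$. By (P3), (5.1) and (5.6),
$$\sum_QA(\mu_Q)\lesssim\sum_T\Big(A_T(\nu)+H_T^{-2}h_T\|\nu\|_{\partial T}^2\Big)\lesssim A(\mu).$$
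With (5.3) and (5.5), this gives $\lambda_{\min}(BA)\gtrsim1$ and proves (a).

### 5.3 Cost and existence of the grid

*Proof of (b).* For both cell types, $A_T(\mu)-\tau\|\mu\|_{\partial T}^2$ depends on $\mu$ only through $O(K^d)$ moments. These are the moments against traces and normal traces of polynomials of degree at most $2K$.

In orthonormal face bases, $A_Q$ is therefore a positive diagonal matrix plus a matrix of rank $O(n_0K^d)$. The same is true of $A_Q^{-1}$. Stored in this form or densely, $A_Q^{-1}$ can be applied in $O(\dim M_Q\cdot\min(\dim M_Q,n_0K^d))$ operations. Summing over $Q$ with (5.1) gives the stated bound.

For the multilevel part, consider a level-$j$ dyadic cube in the support of an active hat of level $j$. It lies in $\overline\Omega$. By balance, it either contains a cube of $\mathcal Q$ or is a child of one. Only $O(\#\mathcal T)$ cubes of $\mathcal Q$ meet $\overline\Omega$, so there are $O(\#\mathcal T)$ such dyadic cubes in total.

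One sweep down the dyadic tree thus evaluates $\sum c_{j,a}\varphi_{j,a}$, as a multilinear function on each child of each $Q$, in $O(\#\mathcal T)$ operations. Each face meets $O(1)$ of these children, so the face projections cost $O(\dim M_h)$ with stored moments. The transposed operation has the same cost.

*Proof of (c).* The function $\ell(x)=\min_T(h_T+\operatorname{dist}(x,T))$ is 1-Lipschitz, and $h_T/\Lambda\le\ell\le h_T$ on $\overline T$. Let $\mathcal Q$ consist of the maximal dyadic cubes with $H_Q\le1$ and $\operatorname{diam}Q\le\min_Q\ell$.

If $H_Q<1$, the parent of $Q$ fails this test, so $\ell<4\operatorname{diam}Q$ on $Q$. A cube touching $Q$ therefore has side less than $4H_Q$, hence at most $2H_Q$. This proves balance.

The same bounds give $H_Q\le h_T\le4\sqrt d\,\Lambda H_Q$ whenever $Q$ meets $\overline T$. Since $|T|\gtrsim h_T^d$, comparing volumes bounds $n_0$. ∎

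## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* The normal flux of $u$ is square integrable and continuous across interior faces. For a test function $v=(w,\mu)$ with $\mu\in M_h$, it follows that
$$a_h(u_h,v)=\sum_T(f,w)_T=\sum_TD_v(\nabla u).$$
For $q\in\mathbb P^K$ we have $p_TIq=q$ and $s_T(Iq)=0$, so $a_T(Iq,v)=D_v(\nabla q)$. Choose on each cell the minimiser $q$ in $\eta_T$. Then (P2) and (P4) give
$$a_h(u_h-Iu,v)=\sum_T\Big(D_v(\nabla(u-q))-a_T(I(u-q),v)\Big)\lesssim\sum_T\eta_T|v|_T .$$
Taking $v=u_h-Iu$ bounds the first error term. Since $\nabla p_TIu=\Pi\nabla u$, we also have
$$\|\nabla(u-p_Tu_h)\|_T\le\eta_T+|u_h-Iu|_T.$$

For the rate, rescale to $h_T=1$. Estimate (3.1) and the trace inequality bound all three terms of $\eta_T$ by $C_sK^{-s}\|u\|_{H^{s+1}(T)}$. The quantity $\eta_T$ is unchanged when a polynomial of degree $\min(s,K)$ is subtracted from $u$. The Bramble–Hilbert lemma and scaling finish the proof. ∎

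*Proof of Theorem 3.* The discrete Poincaré inequality of [1, §3.1] states, uniformly in $k$ and $l$, that
$$\sum_Th_T\|\mu\|_{\partial T}^2\lesssim\sum_T\big(\|\nabla p_Tv\|_T^2+h_T^{-1}\|\delta_\partial\|_{\partial T}^2\big).$$
For the lower bound it therefore suffices to show, with $h_T=1$, that each stabilisation controls $\|\delta_\partial\|_{\partial T}^2$. This is immediate for $s^\nabla$.

For the other two, apply Lemma 6 to $(\tilde w,\mu)$, so that $g=\pi(\mu-\tilde w)$ and $r=p_Tv-\tilde w$. Since $\pi(\delta_\partial-\delta_T)=-g$, both stabilisations are at least $\|g\|_{\partial T}^2$. Moreover $\delta_\partial=\pi r-g$, so (3.5) gives $\|\delta_\partial\|_{\partial T}\lesssim\|g\|_{\partial T}$.

For the upper bound use $A_T(\mu)\le a_T(v)$ with $v=(0,\mu)$. Put $p=p_Tv$ and $e=p-\pi^lp$, so that $\delta_T=p-e$. Lemma 6 with $w=0$ gives $\|p\|_{\partial T}+\|e\|_{\partial T}\lesssim\|\mu\|_{\partial T}$, which controls all boundary terms. Since $\Delta e\in\mathbb P^{k-1}$ is orthogonal to $e$,
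$$\|\nabla p\|_T^2=(\mu,\partial_np)_{\partial T},\qquad\|\nabla e\|_T^2=(e,\partial_ne)_{\partial T}.$$
Lemma 4(a) with $i=-1$ now gives $\|\nabla p\|_T+\|\nabla e\|_T\lesssim K\|\mu\|_{\partial T}$. Hence $a_T(v)\lesssim K^2\|\mu\|_{\partial T}^2$ in all three cases. ∎

## 7. Remarks on the hypotheses

**The weight $(k+1)/h_T$ is necessary for (P3).** Take the unit disc with $l=K$. Let the face space be the trigonometric polynomials of degree at most $K+1$, and use a weight $\beta$ in place of $\tau$ in (2.2).

The mode $e^{iK\vartheta}$ has condensed energy $2\pi K$, attained by its harmonic extension. The mode $e^{i(K+1)\vartheta}$ is orthogonal to all traces and normal derivatives of $\mathbb P^K$, so its energy is $2\pi\beta$. Multiplication by $x_1\pm ix_2$ exchanges the two modes. A uniform (P3) therefore forces $\beta\simeq K$ as $K\to\infty$.

**Other weights.** For uniform degree, the customary weights $1/h_T$ and $(k+1)^2/h_T$ in (2.2) give forms equivalent to ours up to a factor $k+1$. The same $B$ therefore preconditions them with condition number $O(k+1)$.

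**Limitations.** Cells must be shape-regular, so slivers must still be aggregated, as in [1]. If a patch contains many small cells, Theorem 1(a) still holds, but the cost of its local solve grows. I do not know whether the classical stabilisation (2.2) is degree-robust on cells that are not star-shaped.
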